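# Superpolynomial loss of coercivity at global minimizers of the Ginzburg–Landau energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The κ-explicit error analysis of Ginzburg–Landau minimizers depends on the inverse coercivity constant $\rho_u(\kappa)$ of the Hessian. It has been conjectured that this constant grows polynomially in $\kappa$ at global minimizers. We disprove the conjecture. On every bounded planar Lipschitz domain we construct a fixed $C^\infty$ magnetic potential and parameters $\kappa_n\to\infty$ such that every global minimizer at $\kappa=\kappa_n$ is nondegenerate up to constant phase shifts, while its Hessian has at least $n$ eigenvalues in $(0,\kappa_n^{-n})$. In particular, $\kappa_n^n<\rho_u(\kappa_n)<\infty$. Any smooth magnetic field can be turned into such an example by changing it in an arbitrarily small disc, and the result carries over to cylinders in three dimensions. The soft modes are rotations of small rings of vortices, which are screened from the rest of the sample by a suitably chosen field.

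## 1 Introduction

A superconductor $\Omega\subset\mathbb R^d$ in a prescribed magnetic potential $A$ is modelled by the minimizers of

$$E(v)=\frac12\int_\Omega\Big|\frac{i}{\kappa}\nabla v+Av\Big|^2dx+\frac14\int_\Omega(|v|^2-1)^2\,dx,\qquad v\in H^1(\Omega;\mathbb C).$$

When the parameter $\kappa$ grows, the minimizers $u$ develop many vortices and the Hessian $E''(u)$ becomes soft. This is measured by the inverse coercivity constant $\rho_u(\kappa)$, which enters the parameter-explicit error estimates of [5, 7, 10]. For finite elements of degree $p$, Chaumont-Frelet and Henning [7] prove optimal error bounds under the condition

$$\kappa^{d/2}\rho_u(\kappa)(h\kappa)^p\lesssim1.\tag{1.1}$$

To turn (1.1) into an a priori mesh size, one needs an upper bound for $\rho_u(\kappa)$. On the basis of computations, it has been conjectured that $\rho_u(\kappa)$ grows like a power of $\kappa$ at nondegenerate global minimizers, for any fixed Lipschitz domain and bounded potential; see Döding [9]. (The display in the conjecture of [9] is printed with $\rho^{-1}$. The surrounding text and the application to mesh sizes concern $\rho\sim\kappa^\alpha$, and this is the statement we mean.)

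Henning [12] proved the lower bound $\rho_u(\kappa)\gtrsim\kappa^2$ and a matching upper bound for subcritical vortex-free states. He also showed that $\rho_u(\kappa)$ can blow up along branches of local minimizers. Those states are metastable, and the question of a polynomial bound for global minimizers is left open in [12].

We answer this question in the negative, for smooth data. For one fixed potential, $\rho_u(\kappa)$ is finite but exceeds every power of $\kappa$ along a sequence of parameters, and this holds for all global minimizers. Moreover, the number of superpolynomially small eigenvalues is unbounded. Removing finitely many further directions therefore does not restore a polynomial bound.

The mechanism is as follows. A radial field of diameter $\kappa^{-\sigma}$ traps $m$ vortices. If they form an exactly symmetric ring, their far field is a multipole of order $m$, and rotating the ring costs almost nothing. The obstacle is that a fixed field creates a growing number of other vortices. Their optimal arrangement is unknown, and they destroy the symmetry. We therefore surround the ring by a *shield*, a weak field chosen by minimizing the energy jointly over the state and the field. Once this field is frozen, every global minimizer is decoupled from its surroundings up to a superpolynomially small error. No information on the other vortices is needed.

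Several ingredients have well-known origins. The shield imitates the Meissner effect, and its decay estimate resembles the localization argument of Målqvist and Peterseim [13]. The local energy bound uses the projection method of Hardt, Kinderlehrer and Lin [11]. Selecting finitely many vortices through a renormalized energy goes back to [4, 17], and concentration of vortices on curves is studied in [1]. Local uniqueness near nondegenerate vortex configurations was developed for the Dirichlet problem by Pacard and Rivière [15]; we prove the variant we need directly. The removal of degeneracies is in the spirit of Stegall's variational principle [18].

Section 2 contains the setting, the main results and the construction. Section 3 treats the shield, Section 4 the vortices of the ring and Section 5 their symmetry. The soft mode is constructed in Section 6, and the main theorem is proved in Section 7.

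## 2 Analytical setting and main results

### 2.1 Notation

Function spaces are real vector spaces, and $(z,w)=\operatorname{Re}(z\bar w)$. We write $y^\perp=(-y_2,y_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $B_r=B_r(0)$. For a compactly supported field $b$ we set $\mathcal A[b]=\frac1{2\pi}\nabla^\perp(\log|\cdot|*b)$, so that $\operatorname{curl}\mathcal A[b]=b$. With $\nabla_{\mathcal A}=\nabla-i\mathcal A$, let

$$F_\varepsilon(u,\mathcal A;\omega)=\int_\omega e,\qquad e=\tfrac12|\nabla_{\mathcal A}u|^2+\tfrac1{4\varepsilon^2}(1-|u|^2)^2 .$$

Then $E=\kappa^{-2}F_{1/\kappa}(\cdot,\kappa A;\Omega)$. The energy $F_\varepsilon$ is invariant under gauge transformations and under the dilations $(y,\varepsilon,\mathcal A)\mapsto(ty,t\varepsilon,\mathcal A/t)$. We use the gauge-invariant quantities

$$f=|u|,\qquad J=(iu,\nabla_{\mathcal A}u),\qquad q=J/f^2,\qquad\mu=\operatorname{curl}J+\operatorname{curl}\mathcal A .$$

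Minimizers satisfy $f\le1$ and $\operatorname{div}J=0$. Where $f>0$, they solve

$$-\Delta f+f|q|^2+\varepsilon^{-2}(f^3-f)=0,\qquad\operatorname{curl}q=-\operatorname{curl}\mathcal A.\tag{2.1}$$

The stress tensor $T_{kl}=((\nabla_{\mathcal A}u)_k,(\nabla_{\mathcal A}u)_l)-e\,\delta_{kl}$ of a solution satisfies

$$\operatorname{div}T=-(\operatorname{curl}\mathcal A)J^\perp,\qquad\operatorname{tr}T=-\tfrac1{2\varepsilon^2}(1-f^2)^2.\tag{2.2}$$

If $\operatorname{div}\mathcal A=0$ and $|\mathcal A|\le C/\varepsilon$, then $u(y_0+\varepsilon\,\cdot)$ obeys uniform interior $C^{1,1/2}$ bounds. In particular $|\nabla u|\le C/\varepsilon$.

### 2.2 The spectrum and the inverse coercivity constant

Let $u\ne0$ be a global minimizer. We denote by $0=\lambda_1\le\lambda_2\le\dots$ the eigenvalues of $E''(u)$ with respect to the $L^2$ inner product. They are gauge invariant, and $iu$ is an eigenfunction for $\lambda_1$.

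We call $u$ *nondegenerate* if $\lambda_2>0$, that is, if $\ker E''(u)=\mathbb R\,iu$. In this case the Morse–Bott condition of [12] holds, and

$$\rho_u(\kappa):=\sup_{0\neq v\perp_{L^2}iu}\frac{\|v\|_{L^2}^2+\kappa^{-2}\|\nabla v\|_{L^2}^2}{\langle E''(u)v,v\rangle}\in[\lambda_2^{-1},\infty).$$

### 2.3 Main results

**Theorem 2.1 (No polynomial bound for global minimizers).** *Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain and $D$ an open disc with $\overline D\subset\Omega$. Let $A_0\in C^\infty(\overline\Omega;\mathbb R^2)$ satisfy $\operatorname{curl}A_0=0$ in $D$. Let $X$ be the Fréchet space of all $b\in C^\infty(\mathbb R^2;\mathbb R)$ supported in $\overline D$.*

*For every $b$ in a dense $G_\delta$ subset of $X$, the fixed potential $A=A_0+\mathcal A[b]$ has the following property. For each $n\in\mathbb N$ there is an integer $\kappa_n\ge n$ such that every global minimizer $u$ at $\kappa=\kappa_n$ is nonzero and nondegenerate, and*

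$$0<\lambda_2\le\dots\le\lambda_{n+1}<\kappa_n^{-n}.$$

*In particular, $\kappa_n^{\,n}<\rho_u(\kappa_n)<\infty$.*

The conclusion is gauge invariant. If $\partial\Omega$ is smooth, we may therefore take $A$ smooth with $\operatorname{div}A=0$ and $A\cdot\mathbf n=0$, as in [7, 9, 12]. By odd reflection of the field, the same is true on a rectangle when $A_0=0$.

**Corollary 2.2.**

1. *Every smooth magnetic field on $\overline\Omega$, for instance a uniform one, can be modified smoothly inside an arbitrarily small disc so that the conclusion of Theorem 2.1 holds.*
2. *For $A$ as in Theorem 2.1, the conclusion also holds on $\Omega\times(0,1)\subset\mathbb R^3$ with the potential $(A,0)$.*

For these potentials and fixed $p$, no mesh size $h\sim\kappa^{-s}$ satisfies (1.1) for all large $\kappa$. This is a statement about the sufficient condition (1.1), not a lower bound for the discretization error. Our fields vanish to infinite order on $\partial D$, so the theorem does not decide the conjecture for a particular field, such as the exactly uniform one.

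### 2.4 The shielded vortex ring

Fix $0<\sigma\le\frac14$ and an integer $m\ge2$. Choose smooth radial functions on $\mathbb R^2$ as follows:

- $V_0=m\log|y|$ for $|y|\ge\frac12$.
- $V_1\ge0$ vanishes only on the unit circle, equals $\frac12(|y|^2-1)-\log|y|$ for $\frac12\le|y|\le2$, and is constant for $|y|\ge3$.
- $0\le\xi\le1$ equals $1$ on $B_4$ and is supported in $B_5$.

Put $V=V_0+KV_1$. Then $\Delta V=2K$ for $\frac12\le|y|\le2$, and $\nabla^\perp V=m\nabla\theta$ for $|y|\ge3$. For distinct points $a=(a_1,\dots,a_m)$ define

$$q_a=\nabla^\perp\Big(\sum_j\log|y-a_j|-V\Big),\qquad W(a)=-\pi\sum_{i\ne j}\log|a_i-a_j|+2\pi\sum_jV(a_j)+c_V,$$

and $\omega_s=\mathbb R^2\setminus\bigcup_jB_s(a_j)$. Integration by parts shows that, for a suitable constant $c_V$,

$$\tfrac12\int_{\omega_s}|q_a|^2=\pi m\log\tfrac1s+W(a)+o_s(1),\tag{2.3}$$

where $o_s(1)\to0$ as $s\to0$.

**Lemma 2.3.** *For large $K$, the function $W$ attains its minimum. Every minimizer $a$ is a regular $m$-gon centred at $0$ with $\frac12<|a_j|<2$, and $\ker W''(a)$ is spanned by $(a_1^\perp,\dots,a_m^\perp)$.*

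*Proof.* Up to a constant, $W=W_0+2\pi K\sum_jV_1(a_j)$ with $W_0$ independent of $K$. Since $|a_i-a_j|\le(1+|a_i|)(1+|a_j|)$, we have $W_0\ge2\pi\sum_j\log(1+|a_j|)-C$. Hence minimizers exist. As $K\to\infty$, they accumulate at minimizers of $W_0$ among configurations on the unit circle. These are the regular polygons, by Hadamard's inequality for the Vandermonde determinant.

Use polar coordinates $(r_j,\theta_j)$ and fix the rotation by $\sum_j(\theta_j-2\pi j/m)=0$. At the regular polygon, the angular Hessian of $W_0$ is

$$\tfrac\pi2\sum_{i<j}(t_i-t_j)^2\big/\sin^2\tfrac{\theta_i-\theta_j}2,$$

which is positive definite on this slice. Also $V_1''(1)=2$. For large $K$, the Hessian of $W$ on the slice is therefore positive definite in a cube around the polygon whose size does not depend on $K$. The minimizer in this cube is unique. It is thus invariant under cyclic relabelling followed by the rotation through $-2\pi/m$. ∎

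We fix such a $K$ and set

$$R=\kappa^\sigma,\qquad\varepsilon=R/\kappa,\qquad L=|\log\varepsilon|,\qquad\nu=\frac\sigma{2m},\qquad\Lambda=\frac{1-\nu}2L .$$

The *ring potential* is

$$\mathcal A_{\rm ring}(x)=R\,\big(\nabla^\perp V-\Lambda\nabla^\perp\xi\big)(Rx).$$

The term with $\xi$ compensates most of the energy of a vortex near the ring.

For the *shield*, let $\delta=\lceil\log\kappa\rceil^{-5}$. Divide $B_2\setminus B_1$ into $1/\delta$ concentric layers $S_j$ of width $\delta$, and divide each layer into $1/\delta$ equal sectors $Q$, called cells. Choose $\phi_Q\in C_c^\infty(Q)$ with $\int\phi_Q=1$ and $|\nabla^k\phi_Q|\le C_k\delta^{-2-k}$. For a real vector $\beta=(\beta_Q)$ put $b_\beta=\sum_Q\beta_Q\phi_Q$.

Assume that $\overline B_6\subset\Omega$. Let $\mathcal A_0$ be any smooth potential on $\overline\Omega$ that is curl-free in $B_6$. It may depend on $\kappa$. We minimize

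$$\mathcal G(u,\beta)=F_{1/\kappa}(u,\mathcal A;\Omega)+\tfrac12|\beta|^2,\qquad\mathcal A=\mathcal A_0+\mathcal A_{\rm ring}+\mathcal A[b_\beta],\tag{2.4}$$

over both variables. A minimizer $(u,\beta)$ exists by the direct method, and $u$ is a global minimizer of $E$ for $A=\mathcal A/\kappa$. Conversely, if $u'$ is any global minimizer for this $A$, then $(u',\beta)$ also minimizes $\mathcal G$.

**Theorem 2.4 (Soft rotation mode).** *Let $M_0$ be a sufficiently large fixed number. There is a $\kappa_0$, independent of $\mathcal A_0$, such that for $\kappa\ge\kappa_0$ every minimizer $(u,\beta)$ of (2.4) has the following properties.*

*(a) The field $\operatorname{curl}(\mathcal A-\mathcal A_0)$ is supported in $B_2$. Its $C^k$ norm is at most $C_k\kappa^{\sigma(k+2)}\log\kappa$, with $C_k$ independent of $\mathcal A_0$.*

*(b) There is $v\in H_0^1(B_1)$ with*

$$\inf_{t\in\mathbb R}\|v-t\,iu\|_{L^2(B_1)}=1,\qquad\langle E''(u)v,v\rangle\le\kappa^{-\sigma m/40}.$$

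*(c) There is an annulus $Z=\{M_0\le\kappa|x-x_0|\le2M_0\}\subset B_1$ on which*

$$f>\tfrac9{10},\qquad|q|<\tfrac\kappa{10},\qquad\tfrac12<J\cdot(x-x_0)^\perp<2 .$$

### 2.5 Known results on vortices

We use the following three results.

**(T1) Vortex balls** [16, Theorems 4.1 and 6.1]. Let $(u,\mathcal A)$ be smooth on an open set $\omega$, and suppose that

$$\mathcal M:=F_\varepsilon(u,\mathcal A;\omega)+\|\operatorname{curl}\mathcal A\|_{L^2(\omega)}^2\le\varepsilon^{-1/2}.$$

Let $\varepsilon$ be small and $C\varepsilon^{1/4}<r<1$, and let $\omega'=\{y\in\omega:\operatorname{dist}(y,\partial\omega)>\varepsilon\}$. Then finitely many disjoint closed discs of total radius $r$ cover $\omega'\cap\{|f-1|\ge\varepsilon^{1/8}\}$. Let $c_i$ be their centres and $d_i$ their degrees, with $d_i=0$ for discs not contained in $\omega'$. Let $\mathcal V$ be the part of $\omega$ that they cover. Then $d=\sum_i|d_i|\le C\mathcal M/|\log\varepsilon|$, and

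$$F_\varepsilon(u,\mathcal A;\mathcal V)+r^2\|\operatorname{curl}\mathcal A\|_{L^2(\omega)}^2\ge\pi d\Big(\log\frac r{d\varepsilon}-C\Big),$$

$$\Big|\int\zeta\mu-2\pi\sum_id_i\zeta(c_i)\Big|\le Cr(1+\mathcal M)\|\zeta\|_{W^{1,\infty}}$$

for Lipschitz functions $\zeta$ vanishing on $\partial\omega$. The constants are universal.

**(T2) Core energy** [2]. Let $\omega$ be a disc. Suppose that $\operatorname{curl}(iu_\varepsilon,\nabla u_\varepsilon)\to2\pi\sum_jd_j\delta_{a_j}$ in the dual of the Lipschitz functions vanishing on $\partial\omega$, with distinct $a_j\in\omega$ and nonzero integers $d_j$. If $F_\varepsilon(u_\varepsilon,0;\omega)\le\pi|\log\varepsilon|\sum_j|d_j|+C$, then all $|d_j|=1$. If $\omega=B_s(a)$ and the limit is $2\pi\delta_a$, then

$$\liminf_{\varepsilon\to0}\big(F_\varepsilon(u_\varepsilon,0;\omega)-\pi\log\tfrac s\varepsilon\big)\ge\gamma .$$

Here $\gamma$ is the constant of [4], which is attained by minimizers with boundary value $e^{i\theta}$.

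**(T3) The radial vortex.** Let $U=|U|e^{i\theta}$ be the radial degree-one solution of $-\Delta U=U(1-|U|^2)$ in $\mathbb R^2$. It has a single, nondegenerate zero, and $1-|U|^2=O(|z|^{-2})$.

For an entire solution $u$, the integral $\int(1-|u|^2)^2$, if finite, equals $2\pi d^2$, where $d$ is the degree at infinity [6]. If $|d|=1$, then $u$ is $U$ or $\overline U$ up to translation and a constant phase [14].

Finally, consider the form $\int|\nabla\phi|^2-(1-|U|^2)|\phi|^2+2(U,\phi)^2$ on the space of those $\phi$ for which all three terms are integrable. It is nonnegative and vanishes only on $\operatorname{span}\{\partial_1U,\partial_2U\}$ [8].

## 3 Proof of decoupling by the shield

In Sections 3–6, $(u,\beta)$ is a minimizer of (2.4), $\kappa$ is large, and no constant depends on $\mathcal A_0$. In this section $F=F_{1/\kappa}$.

**Proposition 3.1.** *We have $|\beta|\le C\log\kappa$. Moreover, there is a radius $r_*\in(1,2)$ such that*

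$$\mathcal I:=F(u,\mathcal A;B_{r_*})+\tfrac12\sum_{Q\subset B_{r_*}}\beta_Q^2$$

*satisfies $\mathcal I\le C\log^2\kappa$ and*

$$\mathcal I\le F(w,\mathcal A_{\rm ring};B_1)+\eta,\qquad\eta:=e^{-c\log^2\kappa},\tag{3.1}$$

*for every $w\in H^1(B_1)$ whose trace is a unimodular constant times $e^{im\theta}$.*

*Proof.* We choose a gauge with $\mathcal A_0=0$ in $B_5$.

*Step 1 (local energy bound).* Let $I(t)=F(u,\mathcal A;B_t)+\frac12|\beta|^2$. Comparison with $(0,0)$ gives $I(5)\le C\kappa^2$.

Let $\beta'$ be the vector with equal entries for which $\sum\beta'_Q\in[0,2\pi)$ and $\sum\beta_Q'\equiv\sum\beta_Q$ modulo $2\pi$. Outside $B_2$, replacing $\beta$ by $\beta'$ is a gauge transformation. The new potential $\mathcal A'$ is bounded on $B_5\setminus B_3$, and $\|\mathcal A'\|_{L^2(B_5)}^2\le C\log^2\kappa$. For almost every $t\in(3,5)$, the trace $g$ of the transformed state on $\partial B_t$ satisfies

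$$\int_{\partial B_t}|g'|^2+\kappa^2(1-|g|^2)^2\le C(1+I'(t)).$$

Its harmonic extension $H$ has $|H|\le1$ and $\int|\nabla H|^2\le C\|g\|_{L^2}\|g'\|_{L^2}\le C\sqrt{1+I'(t)}$.

For $|p|\le\frac14$ let $\Pi_p$ be the projection onto the unit circle along rays from $p$, and put $P_p(z)=\min\{1,\kappa|z-p|\}\,\Pi_p(z)$. For $|z|\le1$ we have $|P_p(z)-z|\le C(1-|z|)$. The averages over $p$ of $|\nabla P_p(z)|^2$ and $\kappa^2(1-|P_p(z)|^2)^2$ are at most $C\log\kappa$ and $C$, respectively.

Rescale $P_p\circ H$ to $B_{t-1/\kappa}$, and interpolate linearly between $P_p\circ g$ and $g$ in the remaining annulus. For a suitable $p$ this gives an extension $w$ of $g$ with $|w|\le1$ and

$$F(w,0;B_t)\le C\log\kappa\,\big(\sqrt{1+I'(t)}+I'(t)/\kappa\big).$$

Since $F(w,\mathcal A';B_t)\le2F(w,0;B_t)+\|\mathcal A'\|_{L^2(B_t)}^2$, minimality yields

$$I(t)\le C\log^2\kappa+C\log\kappa\,\big(\sqrt{I'(t)}+I'(t)/\kappa\big).$$

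Suppose that $I(3)\ge C_1\log^2\kappa$ with $C_1$ large. Then almost every $t\in(3,5)$ satisfies $I'/I^2\ge c/\log^2\kappa$ or $I'/I\ge c\kappa/\log\kappa$. The first alternative holds on a set of measure at most $C/C_1$. The second holds on a set of measure at most $C\kappa^{-1}\log^2\kappa$. This is a contradiction, and hence

$$I(3)\le C\log^2\kappa.\tag{3.2}$$

*Step 2 (vortex-free layers).* Let $\mathcal E_j=F(u,\mathcal A;S_j)+\frac12\sum_{Q\subset S_j}\beta_Q^2$. Group the layers into $\lceil\log\kappa\rceil^3$ blocks of $\lceil\log\kappa\rceil^2$ consecutive layers. By (3.2), one block has energy at most $C/\log\kappa$.

Also by (3.2), $\mathcal A$ is bounded by a power of $\log\kappa$ near the shield, so $|\nabla u|\le C\kappa$ there. A point of the block with $f<\frac12$ would therefore force a fixed amount of energy in the block. Thus $f\ge\frac12$ on this block.

*Step 3 (switching off the current).* Let $\mathcal S$ be the annulus formed by layers $S_i,\dots,S_j$ of the block, where $j\ge i+2$. Choose a radial cutoff $\chi$ that equals $1$ outside $\mathcal S$, vanishes on $S_{i+1},\dots,S_{j-1}$, and satisfies $|\nabla\chi|\le C/\delta$.

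In $\mathcal S$ put $G=-\operatorname{curl}(\chi q)$. By (2.1), $\|G\|_{L^2(Q)}\le C\delta^{-1}(|\beta_Q|+\|q\|_{L^2(Q)})$. Define $\tilde\beta_Q=\int_QG$ for $Q\subset\mathcal S$, and $\tilde\beta_Q=\beta_Q$ otherwise. The cells are uniformly shape regular, so Bogovskii's operator provides $z_Q\in H_0^1(Q;\mathbb R^2)$ with

$$\operatorname{curl}z_Q=G-\tilde\beta_Q\phi_Q,\qquad\|z_Q\|_{L^2}+|\tilde\beta_Q|\le C\big(|\beta_Q|+\|q\|_{L^2(Q)}\big).$$

Both $z_Q$ and $\tilde\beta_Q$ vanish in the intermediate layers.

Set $\tilde q=\chi q+\sum_Qz_Q$ and $\tilde f=1-\chi(1-f)$. Then $\operatorname{curl}\tilde q=-b_{\tilde\beta}$ in $\mathcal S$. If we extend $\tilde q-q$ by zero outside $\mathcal S$, the field $\tilde q-q+\mathcal A[b_{\tilde\beta}-b_\beta]$ is curl-free in $\mathbb R^2$. Write it as $\nabla\vartheta$, and put $\tilde u=(\tilde f/f)e^{i\vartheta}u$, where $\tilde f/f:=1$ outside $\mathcal S$.

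The pair $(\tilde u,\tilde\beta)$ is gauge equivalent to $(u,\beta)$ outside $\mathcal S$. It has zero energy in the intermediate layers, and energy at most $C(\mathcal E_i+\mathcal E_j)$ in $S_i\cup S_j$. By minimality,

$$\sum_{l=i}^j\mathcal E_l\le C(\mathcal E_i+\mathcal E_j).$$

Let $j_0$ be a central layer of the block and $X_k=\sum_{|l-j_0|\le k}\mathcal E_l$. We have shown that $X_k\le C(X_k-X_{k-1})$. Iterating gives $X_1\le e^{-c\log^2\kappa}$.

*Step 4 (replacing the interior).* Let $r_*$ be the inner radius of $S_{j_0}$, and apply Step 3 with $i=j_0-1$ and $j=j_0+1$. This increases the part of $\mathcal G$ outside $B_{r_*}$ by at most $CX_1$.

On $S_{j_0}$ we now have $\tilde f=1$ and $\tilde q=0$. The magnetic flux $2\pi m+\sum_{Q\subset B_{r_*}}\tilde\beta_Q$ through $B_{r_*}$ therefore belongs to $2\pi\mathbb Z$. Setting $\tilde\beta_Q=0$ for all $Q\subset B_{r_*}$ is thus a gauge transformation outside $B_{r_*}$.

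Inside $B_{r_*}$ the potential is then gauge equivalent to $\mathcal A_{\rm ring}$. Extend $w$ to $B_{r_*}\setminus B_1$ as a multiple of $e^{im\theta}$, which costs no energy. The inner and outer states are both unimodular and covariantly constant on $\partial B_{r_*}$, so they match after a constant phase shift. Minimality gives (3.1), with a smaller constant $c$. ∎

The bound on $\beta$ and the definition of $\mathcal A_{\rm ring}$ prove Theorem 2.4(a).

## 4 Proof of the vortex structure

We now choose the gauge with $\mathcal A=\mathcal A_{\rm ring}$ in $B_1$ and pass to the variable $y=Rx$. Then $F=F_\varepsilon$, and

$$\mathcal A=\nabla^\perp V-\Lambda\nabla^\perp\xi\quad\text{in }B_R .$$

It suffices to prove the remaining assertions along a subsequence of an arbitrary sequence of minimizers with $\kappa\to\infty$. We pass to subsequences without further mention. Let $J'$ and $\mu'$ denote the current and vorticity formed with $\nabla^\perp V$ in place of $\mathcal A$. Note that $J'=J$ in $B_4$ and in $B_R\setminus B_5$.

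**Proposition 4.1.** *There is a minimizer $a$ of $W$ such that, for every $s>0$,*

$$\int_{B_R\cap\omega_s}|J'-q_a|^2+|\nabla f|^2+\varepsilon^{-2}(1-f^2)^2\to0.\tag{4.1}$$

*Moreover, $u$ has zeros $a_j^\varepsilon\to a_j$ such that $u(a_j^\varepsilon+\varepsilon\,\cdot)$ converges in $C^1_{\rm loc}$ to $U$ times a constant phase, and*

$$\lim_{M\to\infty}\limsup_{\varepsilon\to0}\ \sup\Big\{1-f+\varepsilon|\nabla_{\mathcal A}u|:\ y\in B_{R/2}\setminus\bigcup_jB_{M\varepsilon}(a_j^\varepsilon)\Big\}=0.\tag{4.2}$$

*Proof. Step 1 (upper bound).* Let $\mathcal H=F(u,\nabla^\perp V;B_R)$. Proposition 3.1 gives $\mathcal H\le CL^2$. For any state with $|w|\le1$ and energy $O(L^2)$, expanding the square and integrating by parts gives

$$F(w,\mathcal A;B_R)=F(w,\nabla^\perp V;B_R)-\Lambda\Big(\int\xi\mu'(w)-2\pi m\Big)+\frac{\Lambda^2}2\int|\nabla\xi|^2+o(1).$$

In (3.1) we use the standard trial state of [4]. It is the product $\prod_j\frac{y-a_j}{|y-a_j|}$ for a minimizer of $W$, with optimal cores inserted in small discs and with its phase deformed to $m\theta$ in $B_R\setminus B_{R/2}$. It satisfies $\int\xi\mu'(w)=2\pi m$. By (2.3), we obtain

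$$\mathcal H-\Lambda\Big(\int\xi\mu'-2\pi m\Big)\le\pi mL+\min W+m\gamma+o(1).\tag{4.3}$$

*Step 2 (number of vortices).* Apply (T1) to $(u,\nabla^\perp V)$ on $B_R$ with $r=L^{-4}$. Then $d\le CL$ and $\int\xi\mu'=2\pi\sum_id_i\xi(c_i)+O(L^{-2})$. Let $\mathcal H_{\rm out}$ be the part of $\mathcal H$ outside the discs. From (4.3),

$$\pi L\Big[\nu d+(1-\nu)\Big(d-\sum_id_i\xi(c_i)\Big)\Big]+\mathcal H_{\rm out}\le\pi\nu mL+C(1+d\log L).$$

Since $0\le\xi\le1$ and $\nu m=\sigma/2\le\frac18$, it follows that

$$d\le m,\qquad d-\sum_id_i\xi(c_i)<1,\qquad\mathcal H_{\rm out}\le\big(\tfrac{\pi\sigma}2+o(1)\big)L .$$

The second inequality shows that all $d_i\ge0$, and that $c_i\in B_5$ whenever $d_i\ne0$. Hence $u$ has degree $d$ on every circle $\partial B_t$ with $6\le t\le R-1$ that avoids the discs. The energy on such a circle is at least $(1-o(1))\pi(m-d)^2/t$. As $\log R\ge\sigma L$, we get

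$$\mathcal H_{\rm out}\ge(1-o(1))\pi\sigma(m-d)^2L .$$

Therefore $d=m$. Now $\int\xi\mu'\le2\pi m+O(L^{-2})$, and (4.3) improves to

$$\mathcal H\le\pi mL+\min W+m\gamma+o(1).\tag{4.4}$$

*Step 3 (positions and strong convergence).* By (T1), both $\mu'$ and $\operatorname{curl}(iu,\nabla u)$ converge locally to a measure $2\pi\sum_jd_j\delta_{a_j}$, where $a_j\in\overline B_5$, $d_j\ge1$ and $\sum_jd_j=m$.

On a disc $\omega$, we can pass to the gauge $\nabla^\perp\zeta$, where $\Delta\zeta=\Delta V$ in $\omega$ and $\zeta=0$ on $\partial\omega$. In this gauge,

$$F(u,\nabla^\perp\zeta;\omega)\ge F(u,0;\omega)+\int_\omega\zeta\operatorname{curl}(iu,\nabla u).$$

Taking $\omega=B_6$ and using (4.4) and (T2), we find that all $d_j=1$. Taking $\omega=B_s(a_j)$, where $|\zeta|\le Cs^2$, we find that this disc carries energy at least $\pi\log\frac s\varepsilon+\gamma-Cs^2-o(1)$. Since $f\le1$, we deduce from (4.4) that

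$$\limsup_{\varepsilon\to0}\int_{B_R\cap\omega_s}\tfrac12|J'|^2+\tfrac12|\nabla f|^2+\tfrac1{4\varepsilon^2}(1-f^2)^2\le\pi m\log\tfrac1s+\min W+o_s(1).\tag{4.5}$$

Thus $J'$, extended by zero, converges weakly in each $L^2(\omega_s)$ to a field $q_*$. By the convergence of $\mu'$, this field has the same curl and the same circulations as $q_a$. So $q_*=q_a+\nabla\vartheta$ with $\vartheta$ single-valued.

The stream function of $q_a$ is constant up to $O(s)$ on each $\partial B_s(a_j)$. Making it exactly constant there changes $q_a$ by $O(s)$ in $L^2$. Hence $|\int_{\omega_s}q_a\cdot\nabla\vartheta|\le Cs\|\nabla\vartheta\|_{L^2(\omega_s)}$, and (2.3) gives

$$\tfrac12\int_{\omega_s}|q_*|^2\ge\pi m\log\tfrac1s+W(a)+\tfrac14\int_{\omega_s}|\nabla\vartheta|^2-o_s(1).$$

Comparison with (4.5) shows that $W(a)=\min W$ and $\nabla\vartheta=0$. It also shows that the upper limit of the integral in (4.1) is $o_s(1)$. This integral increases as $s$ decreases, so (4.1) follows.

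By the gradient bound, $f\to1$ uniformly on $B_{R/2}\cap\omega_s$. Consequently, $u$ has degree one around each $a_j$ and has a zero $a_j^\varepsilon\to a_j$.

*Step 4 (cores).* Near $a_j$ the field equals $2K$. Test (2.2) with $\chi\,(y-a_j)$, where $\chi$ is a radial cutoff supported in $B_{2s}(a_j)$ that equals $1$ on $B_s(a_j)$. Write this test field as $\nabla\zeta$, with $\zeta$ compactly supported and $|\zeta|\le Cs^2$. Then

$$\frac1{2\varepsilon^2}\int\chi(1-f^2)^2=\int(y-a_j)\cdot T\nabla\chi-2K\int\zeta\operatorname{curl}J .$$

By (4.1) and the convergence of $\mu'$, the right-hand side tends to $\pi+O(s)$. By (4.1), the limit of the left-hand side does not depend on $s$. Hence $\varepsilon^{-2}\int_{B_s(a_j)}(1-f^2)^2\to2\pi$.

Since $\varepsilon\mathcal A\to0$ uniformly, the blow-up at $a_j^\varepsilon$ converges to an entire solution that vanishes at $0$ and satisfies $\int(1-|u|^2)^2\le2\pi$. By (T3) it is $U$ or $\overline U$ up to a phase, and it exhausts the potential energy near $a_j$.

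A blow-up at points of $B_{R/2}$ whose distance from all $a_j^\varepsilon$ is much larger than $\varepsilon$ therefore has modulus one. It is then harmonic, and so constant. This proves (4.2). The degree excludes $\overline U$. ∎

The current of $U$ is $|U|^2\nabla\theta$. The convergence to $U$ thus proves Theorem 2.4(c), with $x_0=a_1^\varepsilon/R$.

## 5 Proof of the symmetry estimate

Let $\mathsf R$ be the rotation through $2\pi/m$. As $\mathcal A$ is rotationally symmetric in $B_R$, the functions $u_1=u$ and $u_2=u\circ\mathsf R$ solve the same equation there. For two solutions we set, away from their zeros,

$$g=f_2-f_1,\qquad\nabla\psi=q_2-q_1,\qquad\mathsf d(u_1,u_2)=|\nabla g|^2+\varepsilon^{-2}g^2+|\nabla\psi|^2 .$$

The phase difference $\psi$ is single-valued in all cases below, because the degrees agree. The next result says that the ring does not amplify an asymmetry coming from outside.

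**Proposition 5.1.** *With a constant independent of $\kappa$,*

$$\int_{B_{R/4}\setminus B_6}\mathsf d(u,u\circ\mathsf R)\le C\int_{B_{R/2}\setminus B_{R/4}}\mathsf d(u,u\circ\mathsf R).$$

*Proof. Step 1 (Caccioppoli inequality).* Consider two solutions in a disc, and a region in which $1-f_i\le\eta_0$ and $\varepsilon|q_i|\le\eta_0$ for a small absolute constant $\eta_0$. By (4.2), this holds for our solutions at distance at least $M\varepsilon$ from their zeros, where $M$ is now fixed and large.

Subtracting the equations (2.1) gives

$$-\Delta g+\varepsilon^{-2}(f_1^2+f_1f_2+f_2^2-1)g=\varepsilon^{-1}\mathcal R_1,\qquad J_2-J_1=\nabla\psi+\mathcal R_2,\tag{5.1}$$

where $|\mathcal R_1|+|\mathcal R_2|\le C\eta_0(|\nabla\psi|+\varepsilon^{-1}|g|)$.

Let $\chi$ be a cutoff supported in this region, and let $c$ be constant on each component of $\{\chi<1\}$. Test the first equation with $\chi^2g$. Test the equation $\operatorname{div}(J_2-J_1)=0$, which holds in the whole disc, with $\chi^2\psi+(1-\chi^2)c$. Absorbing the error terms yields

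$$\int\chi^2\mathsf d\le C\int|\nabla\chi|^2\big(g^2+|\psi-c|^2\big).\tag{5.2}$$

Our cutoffs equal $1$ on a perforated disc and vary only on annuli with radii $t$ and $2t$, where $t\ge\varepsilon$. By Poincaré's inequality, the contribution of each such annulus to the right-hand side is at most $C\int\mathsf d$ over that annulus.

*Step 2 (cores with a common zero).* Let $u_1,u_2$ be any two sequences of solutions near $a_j$ that vanish at the same point $a_j^\varepsilon$ and have the core properties of Proposition 4.1. In this step all discs are centred at $a_j^\varepsilon$, and $s$ is small and fixed. We claim that

$$\int_{B_{2s}\setminus B_{M\varepsilon}}\mathsf d\le C\,O,\qquad O:=\int_{B_{4s}\setminus B_{2s}}\mathsf d.\tag{5.3}$$

Rescale by $\varepsilon$. Choose the constant phases so that $u_1\to U$ and $\|u_2-u_1\|_{L^2(B_{2M})}$ is minimal. Put $N=\|u_2-u_1\|_{H^1(B_{2M})}$. By (5.2), the left-hand side of (5.3) is at most $C(N^2+O)$. It therefore suffices to rule out $O=o(N^2)$ with $N>0$.

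In that case $(u_2-u_1)/N$ is bounded in $H^1_{\rm loc}(\mathbb R^2)$, and it solves a linear equation with convergent coefficients. So it converges in $C^1_{\rm loc}$ to a solution $w$ of the equation linearized at $U$, with

$$\|w\|_{H^1(B_{2M})}=1,\qquad w(0)=0,\qquad(w,iU)_{L^2(B_{2M})}=0 .$$

Write $w=U(w_1+iw_2)$ with real $w_1,w_2$. The bound on $\int\mathsf d$ gives

$$\int_{|z|>M}|\nabla w_1|^2+w_1^2+|\nabla w_2|^2<\infty .$$

The linearized current $|U|^2(\nabla w_2+2w_1\nabla\theta)$ has zero flux through circles. Hence the angular mean of $w_2$ is a constant $\bar w_2$. By the angular Poincaré inequality, $\phi=w-i\bar w_2U$ satisfies

$$\int|\nabla\phi|^2+\frac{|\phi|^2}{1+|z|^2}+(U,\phi)^2<\infty .$$

Testing the linearized equation with cutoffs of $\phi$ shows that the form in (T3) vanishes at $\phi$. Thus $w\in\operatorname{span}\{iU,\partial_1U,\partial_2U\}$. The condition $w(0)=0$ removes the translations, and the orthogonality removes $iU$. So $w=0$, a contradiction. This proves (5.3).

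*Step 3 (the normalized difference).* We return to $u_1=u$ and $u_2=u\circ\mathsf R$. Label the polygon so that $a_{j+1}=\mathsf Ra_j$. The zero of $u_2$ near $a_j$ is $a_j^\varepsilon+p_j^\varepsilon$, where

$$p_j^\varepsilon=\mathsf R^{-1}a_{j+1}^\varepsilon-a_j^\varepsilon\to0 .$$

Fix $s$ such that the discs $B_{10s}(a_j)$ are disjoint and lie in the region where the field equals $2K$. Define

$$\tau^2=\sum_j|p_j^\varepsilon|^2+\int_{B_{R/4}\cap\omega_s}\mathsf d(u_1,u_2).$$

If the proposition fails, then along a sequence we have $\tau>0$ and

$$\int_{B_{R/2}\setminus B_{R/4}}\mathsf d(u_1,u_2)=o(\tau^2).\tag{5.4}$$

Since the field is constant near $a_j$, the magnetic translate

$$\tilde u_2=e^{i\vartheta}u_2(\cdot+p_j^\varepsilon),\qquad\nabla\vartheta=\mathcal A-\mathcal A(\cdot+p_j^\varepsilon),$$

solves the same equation there. It vanishes at $a_j^\varepsilon$, and $\tilde q_2=q_2(\cdot+p_j^\varepsilon)$.

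On each fixed annulus around $a_j$, the energy of $u_2$ is bounded. So the amplitudes and phases of $u_2$ and $\tilde u_2$ differ there by $O(|p_j^\varepsilon|)$ in $L^2$, up to a constant phase. By (5.2), $\int\mathsf d(u_2,\tilde u_2)\le C|p_j^\varepsilon|^2$ on such annuli. Step 2 then gives

$$\int_{B_{2s}(a_j^\varepsilon)\setminus B_{M\varepsilon}(a_j^\varepsilon)}\mathsf d(u_1,\tilde u_2)\le C\tau^2.\tag{5.5}$$

Consequently, $\tau^{-2}\mathsf d(u_1,u_2)$ is bounded in $L^1_{\rm loc}(\mathbb R^2\setminus\{a_j\})$. We may assume that $p^\varepsilon/\tau\to p$ and that $\nabla\psi/\tau\rightharpoonup\nabla\psi_\infty$ in $L^2_{\rm loc}(\mathbb R^2\setminus\{a_j\})$.

The limit $\psi_\infty$ has three properties:

- It is harmonic, since (4.2) allows $\eta_0\to0$ in (5.1) on compact sets.
- Its gradient belongs to $L^2(\omega_s)$.
- Near $a_j$, the field $\nabla\psi_\infty+(p_j\cdot\nabla)q_a$ is square integrable. This follows from (5.5), because $(\tilde q_2-q_2)/\tau\to(p_j\cdot\nabla)q_a$ in distributions away from $a_j$.

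Let $\dot q=\frac{d}{dt}q_{a+tp}|_{t=0}$. Then $\nabla\psi_\infty-\dot q$ belongs to $L^2(\mathbb R^2)$ and is the gradient of a single-valued function that is harmonic away from the $a_j$. The singularities are removable, and hence

$$\nabla\psi_\infty=\dot q.\tag{5.6}$$

*Step 4 (balance of forces).* Let $\chi_j$ be a cutoff supported in $B_{2s}(a_j)$ that equals $1$ on $B_s(a_j)$. By (2.2) and $\operatorname{div}J=0$, the vector

$$\mathcal F_j=\int T\nabla\chi_j+2K\,y^\perp(J\cdot\nabla\chi_j)$$

vanishes for $u_1$ and for $u_2$.

Now form $\mathcal F_j$ with $J=q_{a'}$ and $T=q_{a'}\otimes q_{a'}-\frac12|q_{a'}|^2\,\mathrm{Id}$, where $a'$ is close to $a$. The same two identities hold away from $a_j'$, so we may shrink the cutoff to a small circle around this point. If $q^{\rm reg}$ denotes the regular part of $q_{a'}$ at $a_j'$, the result is

$$\mathcal F_j(q_{a'})=-2\pi\,q^{\rm reg}(a_j')^\perp=-\nabla_{a_j}W(a').$$

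On the support of $\nabla\chi_j$, we have $q_i\to q_a$, $\nabla f_i\to0$ and $(1-f_i^2)/\varepsilon\to0$ in $L^2$. We also have $f_i\to1$ and $\varepsilon q_i\to0$ uniformly there. The quotients $\nabla g/\tau$, $g/(\varepsilon\tau)$ and $\nabla\psi/\tau$ are bounded in $L^2$.

Therefore all terms of $(\mathcal F_j(u_2)-\mathcal F_j(u_1))/\tau$ that contain $g$ or $\nabla g$ tend to zero. By (5.6), the remaining terms converge to $\frac d{dt}\mathcal F_j(q_{a+tp})|_{t=0}$. We conclude that $W''(a)p=0$.

By Lemma 2.3, $p$ is an infinitesimal rotation. On the other hand, the angles from $a_j^\varepsilon$ to $\mathsf R^{-1}a_{j+1}^\varepsilon$ form a telescoping sum with value zero. Hence $\sum_jp_j\cdot a_j^\perp=0$, and so $p=0$.

By (5.6), $\psi_\infty$ is constant. Apply (5.2) with a cutoff that equals $1$ on $B_{R/4}\cap\omega_s$. The contributions of the annuli $B_s(a_j)\setminus B_{s/2}(a_j)$ are $o(\tau^2)$ by Rellich's theorem. The contribution of the outer annulus is $o(\tau^2)$ by (5.4). Together with $p=0$, this gives $\tau^2=o(\tau^2)$, a contradiction. ∎

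## 6 Proof of the soft rotation mode

It remains to prove Theorem 2.4(b). For $6\le t\le R/2$ let

$$\mathcal E(t)=\mathcal I-F(u,\mathcal A;B_t).$$

This is the energy between $\partial B_t$ and the decoupling circle, including the shield terms. It is nonnegative and nonincreasing, and $\mathcal E(6)\le CL^2$. In $B_{R/2}\setminus B_6$ we have $\mathcal A=m\nabla\theta$ and $u=fe^{i(m\theta+\varphi)}$, with $f\ge\frac12$ and $\varphi$ single-valued.

*Step 1 (a differential inequality).* Fix $t\in(6,R/3)$ and $l\in\{1,1/m\}$. Let $\bar\varphi$ be the mean of $\varphi$ on $\partial B_t$. We extend $u|_{B_t}$ to $B_R$ as follows. The amplitude is interpolated linearly to $1$ over a layer of width $\varepsilon$. The phase $\varphi$ is interpolated to $\bar\varphi$, linearly in $\log|y|$, for $t<|y|<te^l$. With this competitor, (3.1) gives

$$\mathcal E(t)\le\frac l2\int_0^{2\pi}|\partial_\theta\varphi|^2d\theta+\frac1{2l}\int_0^{2\pi}|\varphi-\bar\varphi|^2d\theta+C\varepsilon|\mathcal E'(t)|+\eta.\tag{6.1}$$

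Note also that $\int_0^{2\pi}|\partial_\theta\varphi|^2d\theta\le8t|\mathcal E'(t)|$.

With $l=1$ we obtain $\mathcal E\le9t|\mathcal E'|+\eta$. Thus $(\mathcal E(t)-\eta)\,t^{1/9}$ is nonincreasing, and

$$\mathcal E(R/4)\le CR^{-1/18}\mathcal E(t)+\eta\qquad\text{for }6\le t\le\sqrt R.\tag{6.2}$$

*Step 2 (decay of order $m$).* Let $\psi=\varphi\circ\mathsf R-\varphi$. This function has mean zero on circles, and it controls all Fourier modes of $\varphi$ whose order is not divisible by $m$. Hence

$$\int_0^{2\pi}|\varphi-\bar\varphi|^2d\theta\le\frac1{m^2}\int_0^{2\pi}|\partial_\theta\varphi|^2d\theta+C\int_0^{2\pi}\psi^2d\theta .$$

For $t\le\sqrt R$, the trace inequality and Proposition 5.1 bound the last integral by

$$C\int_{B_{2t}\setminus B_t}|\nabla\psi|^2\le C\int_{B_{R/2}\setminus B_{R/4}}\mathsf d(u,u\circ\mathsf R)\le C\mathcal E(R/4).$$

Now (6.1) with $l=1/m$ gives

$$\mathcal E(t)\le\tfrac9m\,t|\mathcal E'(t)|+C\mathcal E(R/4)+\eta .$$

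By (6.2), the middle term can be absorbed. So $\mathcal E\le\frac{18}mt|\mathcal E'|+C\eta$ on $(6,\sqrt R)$, and integration yields

$$\mathcal E(\sqrt R)\le CL^2R^{-m/36}+C\eta.\tag{6.3}$$

*Step 3 (the test function).* By rotation and phase invariance, $z=\partial_\theta u-imu$ solves the linearized equation in $B_R$. For $|y|\ge6$ we have $|z|\le|y|\,|\nabla_{\mathcal A}u|$.

Let $\chi$ be a cutoff that equals $1$ on $B_{\sqrt R}$ and is supported in $B_{2\sqrt R}$, and put $v=\chi z$. Testing the linearized equation with $\chi^2z$ gives

$$\langle F''(u)v,v\rangle=\int|\nabla\chi|^2|z|^2\le C\mathcal E(\sqrt R).$$

By Proposition 4.1, $\varepsilon v(a_1^\varepsilon+\varepsilon\,\cdot)$ converges to $a_1^\perp\cdot\nabla U$, up to the same constant phase as $u$. This limit is linearly independent of $iU$. Therefore

$$\inf_{t\in\mathbb R}\|v-t\,iu\|_{L^2(B_\varepsilon(a_1^\varepsilon))}\ge c>0 .$$

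We return to the variable $x$ and normalize $v$ as in Theorem 2.4(b). By (6.3),

$$\langle E''(u)v,v\rangle\le C\varepsilon^2\mathcal E(\sqrt R)\le\kappa^{-\sigma m/40}$$

for large $\kappa$. This completes the proof of Theorem 2.4. ∎

## 7 Proof of the main results

We use the following standard compactness property. Let $\kappa$ be fixed and let the potentials converge in $C^2(\overline\Omega)$. Then any sequence of global minimizers has a subsequence that converges in $H^1(\Omega)\cap C^1_{\rm loc}(\Omega)$ to a global minimizer for the limit potential. By the min–max principle, the eigenvalues of the Hessians converge as well.

*Proof of Theorem 2.1.* Let $\mathcal U_n$ be the set of all $b\in X$ for which there is an integer $\kappa\ge n$ such that every global minimizer satisfies

$$u\ne0,\qquad\lambda_2>0,\qquad\lambda_{n+1}<\kappa^{-n}.$$

By compactness, $\mathcal U_n$ is open. By Baire's theorem, it suffices to show that $\mathcal U_n$ is dense. As $C_c^\infty(D)$ is dense in $X$, it is enough to approximate a given $b\in C_c^\infty(D)$ in a given $C^k$ norm, $k\ge1$.

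*Step 1 ($n$ soft modes).* Choose $n$ disjoint closed discs of equal radius in $D\setminus\operatorname{supp}b$. A dilation multiplies $\kappa$ by a fixed factor and does not change the eigenvalues. So each disc can play the role of $\overline B_6$ in Section 2.4. Let $D_1,\dots,D_n$ be the discs that correspond to $B_1$. Take $\sigma=1/(k+3)$ and $m>40n/\sigma$, and let $\kappa$ be a large integer.

Add a ring and a shield in each disc to the potential $\kappa(A_0+\mathcal A[b])$. Minimize the energy plus all $n$ penalties, jointly over the state and all shields. Call the resulting potential $\kappa A_*$.

Every global minimizer $u$ for $A_*$, together with the coefficients of any one shield, minimizes (2.4), if the other rings and shields are included in $\mathcal A_0$. Since Theorem 2.4 is uniform in $\mathcal A_0$, it applies in each disc. By part (a), the field of $A_*$ differs from $\operatorname{curl}A_0+b$ by $O(\kappa^{-\sigma}\log\kappa)$ in $C^k$.

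Part (b) provides functions $v_1,\dots,v_n$ supported in the disjoint discs $D_j$. For $v=t_0\,iu+\sum_jt_jv_j$ we have

$$\|v\|_{L^2}^2\ge c\sum_{j=1}^nt_j^2,\qquad\langle E''(u)v,v\rangle\le C\kappa^{-\sigma m/40}\sum_{j=1}^nt_j^2,$$

with constants that come from the dilation. Hence $\lambda_{n+1}<\kappa^{-n}$ if $\kappa$ is large. We now fix $\kappa$.

By compactness, this bound and the strict inequalities of part (c) persist for all global minimizers of all potentials close to $A_*$. We use part (c) for an annulus $Z\subset D_1$. In particular, these minimizers are nonzero.

*Step 2 (a second joint minimization).* Choose fields $Y_l\in C_c^\infty(D_1;\mathbb R^2)$ with $\|Y_l\|_{C^l}\le2^{-l}$ whose span is dense in $L^2(D_1;\mathbb R^2)$. For $c\in\ell^2$ put $Y_c=\sum_lc_lY_l$. The map $c\mapsto Y_c$ is compact into every $C^k$. Hence, for $P>0$, the functional

$$E_{A_*+Y_c}(u)+\tfrac P2\|c\|_{\ell^2}^2$$

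has a minimizer $(u,c)$, and $\|c\|_{\ell^2}^2\le C/P$. We take $P$ so large that the conclusions of Step 1 hold for $A=A_*+Y_c$.

Every global minimizer $u$ for $A$ forms a joint minimizer together with $c$. The joint second variation at $(u,c)$ is therefore nonnegative. If $v\in\ker E''(u)$, the mixed second derivatives in the directions $v$ and $Y_l$ must vanish. This means that $\int Y_l\cdot\dot J=0$ for all $l$, where a dot denotes the derivative along $u+tv$ at $t=0$. Thus $\dot J=0$ in $D_1$.

*Step 3 (nondegeneracy).* On $Z$, write (2.1) in terms of $f$ and $J$, with $\varepsilon=1/\kappa$, and linearize. Since $\dot J=0$, the function $g=\dot f$ satisfies

$$\Delta g=\big(\kappa^2(3f^2-1)-3|q|^2\big)g,\qquad\operatorname{curl}(gf^{-3}J)=0 .$$

The second identity also holds with $|g|$ in place of $g$. So the circulation $\Gamma$ of $|g|f^{-3}J$ is the same on all circles of $Z$ centred at $x_0$. By part (c), on each of these circles

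$$\tfrac14\Gamma\le\int_0^{2\pi}|g|\,d\theta\le2\Gamma .$$

The first identity, part (c) and Kato's inequality give $\Delta|g|\ge\kappa^2|g|$. Test this with a radial bump function in $Z$ whose Laplacian is bounded by $C\kappa^2/M_0^2$. We obtain $M_0^2\Gamma\le C\Gamma$ with an absolute constant $C$. As $M_0$ is large, $\Gamma=0$, and hence $g=0$ on $Z$.

It follows that $v=i\vartheta u$ on $Z$ with a real function $\vartheta$. Then $0=\dot J=f^2\nabla\vartheta$, so $\vartheta$ is constant. The function $v-i\vartheta u$ solves the linearized equation in $\Omega$ and vanishes on $Z$. By unique continuation [3], it vanishes identically. Thus $\lambda_2>0$ for every global minimizer.

Finally, $Y_c$ differs from $\mathcal A[\operatorname{curl}Y_c]$ by a gradient, and $\operatorname{curl}Y_c\in X$ is arbitrarily small in $C^k$ for large $P$. We have found elements of $\mathcal U_n$ arbitrarily close to $b$ in $C^k$. ∎

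*Proof of Corollary 2.2.* For part 1, cut off the given field in the prescribed disc so that it vanishes in a smaller disc $D$, and apply Theorem 2.1.

For part 2, the three-dimensional energy is the integral of the planar energies of the slices, plus $\frac1{2\kappa^2}\|\partial_3u\|_{L^2}^2$. Its global minimizers are therefore exactly the planar global minimizers, extended constantly in $x_3$. By separation of variables, their Hessians have the eigenvalues $\lambda_j+\pi^2l^2/\kappa^2$ with $l=0,1,2,\dots$, and the claim follows. ∎
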